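# Beyond the Conrey–Iwaniec theorem: class numbers and small gaps between zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound for class numbers of imaginary quadratic fields that improves the best one previously deduced from GRH. We also show that, for every class group $L$-function, a positive proportion of the gaps between ordinates of zeros are below average, uniformly in the discriminant. Finally, we show that $\zeta(s)$ has infinitely many gaps strictly smaller than half the average.

## 1. Previous results and new results

Let $-q<-4$ be a fundamental discriminant with character $\chi$, so that $h(-q)=\pi^{-1}\sqrt q\,L(1,\chi)$. Let $\psi$ be a class group character. Nontrivial zeros are written $\rho=\beta+i\gamma$, and $\gamma_0$ is Euler's constant. Conrey and Iwaniec [CI] proved two conditional theorems.

**(A)** Let $\log T\ge(\log q)^{A+6}$. Suppose at least $cT\log T/(\alpha(\log q)^A)$ critical zeros of $L(s,\psi)$ up to height $T$ have a critical neighbour within $(1-\alpha)\pi/\log\gamma$. Then $L(1,\chi)\ge(\log T)^{-2}(\log q)^{-2A-6}$.

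**(B)** Suppose that, for all $T\ge2001$, there are $\gg T(\log T)^{4/5}$ critical zeros of $\zeta$ up to height $T$ with a critical neighbour within $\frac{\pi}{\log\gamma}\bigl(1-\frac1{\sqrt{\log\gamma}}\bigr)$. Then $L(1,\chi)\gg(\log q)^{-90}$.

### The class number

These conclusions were overtaken in 2026. OpenAI excluded Landau–Siegel zeros [O1] (see also [Ba]), and proved that Dirichlet $L$-functions do not vanish for $\Re s>7/8$ [O2]. The boundary was then lowered to $0.8748867$ [XS, Li].

On 20 November 2026 Alpöge announced a Lean-verified proof of RH and of GRH for Dirichlet $L$-functions. I know this only from the reports in [G, P] and have not checked it, so every use of RH or GRH below is marked.

The benchmark is therefore the best bound under GRH. To my knowledge this is the refinement of Littlewood's bound by Lamzouri, Li and Soundararajan [LLS]. They proved, with an explicit error term,
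$$\frac1{|L(1,\chi)|}\le\frac{12e^{\gamma_0}}{\pi^2}\Bigl(\log\log q-\log2+\frac12+O\Bigl(\frac1{\log\log q}\Bigr)\Bigr).$$
We replace $-\log2+\frac12=-0.193\ldots$ by $-\frac12$.

**Theorem 1.** Fix $\theta\in[\frac12,1)$ and put $\kappa=1-\theta$. Let $\chi$ be any primitive character of large conductor $q$ such that $L(s,\chi)\ne0$ for $\Re s>\theta$. Then, with effective constants,
$$\max\Bigl(|L(1,\chi)|,\frac{\zeta(2)}{|L(1,\chi)|}\Bigr)\le\frac{e^{\gamma_0}}\kappa\Bigl(\log\log q+\log(2\kappa)-\frac12+O\Bigl(\frac1{\log\log q}\Bigr)\Bigr).$$

In particular, GRH for Dirichlet $L$-functions gives
$$h(-q)\ge\frac{\pi\sqrt q}{12e^{\gamma_0}\bigl(\log\log q-\frac12+o(1)\bigr)}.$$
From [O2] alone we get the same bound with denominator $48e^{\gamma_0}(\log\log q-\log4-\frac12+o(1))$. No spacing hypothesis is needed in either case.

### The spacing of zeros

We next turn to the hypotheses of (A) and (B). Call a zero *$\delta$-crowded* if it is multiple, or if another zero has ordinate within $\delta$ of its own. Let $B(T,\delta)$ count the $\delta$-crowded zeros with $T\le\gamma\le2T$, with multiplicity. A zero $\rho$ off the critical line is always crowded, because $1-\bar\rho$ is also a zero.

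For cusp form $L$-functions, the best result I know gives gaps below $0.823$ times the average, for a fixed form and under GRH [BM].

**Theorem 2.** Let $0<\alpha<\frac15$, or $0<\alpha\le\frac14$ if $\psi$ is real. There are $c,C>0$, depending only on $\alpha$, such that for all $q$ and all $T\ge q^C$ the zeros of $L(s,\psi)$ satisfy
$$B\Bigl(T,\frac{(1-\alpha)\pi}{\log2T}\Bigr)\ge cT\log T.$$
In the wider range $\alpha<\frac13$, or $\alpha\le\frac25$ if $\psi$ is real, the left side is at least $1$ for $T\ge q^C$.

The proof uses [O1] but not GRH. For real $\psi$, the function $L(s,\psi)$ is a product of two Dirichlet $L$-functions. GRH for these then gives the hypothesis of (A), with zeros counted with multiplicity, for every $A>0$ and all large $q$.

For $\zeta$, the record under RH is
$$\liminf_{n\to\infty}\frac{(\gamma_{n+1}-\gamma_n)\log\gamma_n}{2\pi}\le\frac12.$$
It is due to Bondarenko and Heap [BH] and to Durkan and Pearce-Crump [DP], improving Inoue's $0.50895$ [I]. It does not produce any gap below half the average. Conrey and Iwaniec doubted that the methods of their time could reach that threshold.

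**Theorem 3.** There is $c>0$ such that, for all $T$ outside a set of logarithmic density zero, the zeros of $\zeta$ satisfy
$$B\Bigl(T,\frac{\pi}{\log T+c\log\log T}\Bigr)\ge1.$$
Under RH the left side is $\gg_\varepsilon T^{1-\varepsilon}$ for these $T$. In particular, for some $c'>0$ and infinitely many $n$,
$$\gamma_{n+1}-\gamma_n\le\frac\pi{\log\gamma_n}\Bigl(1-c'\frac{\log\log\gamma_n}{\log\gamma_n}\Bigr).$$

**What is not proved.** Theorem 1 improves the secondary term for large $q$, not Littlewood's leading constant. Theorem 2 does not itself place the zeros on the critical line. Theorem 3 does not reach the hypothesis of (B), and does not show that the limit inferior is below $\frac12$.

**Sources of ideas.** Theorem 1 follows the approach of Littlewood and [LLS], with a different kernel. Applying a Möbius resonator to a quotient of shifted zeta functions is the idea of [BH]. Counting zeros through the signature of a Hermitian form goes back to Hermite; I take it from the 2026 "two-thirds" argument of Claude (Anthropic) for zeros on the critical line. In Theorem 3 the resonator is longer than $T$, and its off-diagonal terms are controlled by a theorem of Tao and Teräväinen [TT], which builds on work of Pilatte.

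## 2. Proof of Theorem 1

The implied constants below are locally uniform in $\theta$. By replacing $\theta$ with $\theta+\varepsilon$ and letting $\varepsilon\to0$, we may assume that the zeros stay a positive distance from the line $\Re s=\theta$. This is used only to justify contour shifts.

### Positivity

Put $D(s)=L'(s,\chi)/L(s,\chi)$ and $U(t)=\log q+2\Re D(\theta+it)$. The partial fraction expansion of $D$ gives
$$D(\sigma+it)\ll\log\bigl(q(|t|+2)\bigr)\qquad(\sigma\ge\theta+\kappa/4).\tag{1}$$
Since $\Re\,(\theta+it-\rho)^{-1}\ge0$ for every zero, it also gives $U(t)\ge-O(\log(|t|+2))$. Hence $|U(t)|=U(t)+O(\log(|t|+2))$.

Let $\omega(t)=8\kappa^3(\kappa^2+t^2)^{-2}$, so that $\int\omega=4\pi$. Apply the three lines theorem to $D(s)/s$ on the strip $\theta+\kappa/4\le\Re s\le2$. It gives $D(s)\ll|s|(\log q)^{1-c}$ on $\Re s=\theta+\kappa/2$, for some $c\in(0,\frac14)$. Moving $\int D(\theta+it)\omega(t)\,dt$ to this line crosses no pole. Therefore
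$$\frac1{2\pi}\int_{\mathbb R}|U(t)|\,\omega(t)\,dt=2\log q+O((\log q)^{1-c}).\tag{2}$$

### The kernel

Define $x$ by $x^\kappa=2\kappa\log q$, and put
$$K(w)=\frac{(2\kappa)^3}{w(w+2\kappa)^3},\qquad V(y)=\frac1{2\pi i}\int_{(1)}K(w)y^w\,dw=\int_0^{\max(0,\log y)}4\kappa^3u^2e^{-2\kappa u}\,du.$$
The last integrand is a probability density on $(0,\infty)$ with mean $3/(2\kappa)$. We have $0\le1-V(y)\ll y^{-\kappa/4}$ for all $y>0$.

Let $\sigma=1+v$ with $0\le v\le\kappa/2$. Mellin inversion and a contour shift give
$$\sum_n\frac{\Lambda(n)\chi(n)}{n^\sigma}V\Bigl(\frac xn\Bigr)=-D(\sigma)-E(v),\qquad E(v)=\frac1{2\pi i}\int_{(\theta)}D(s)K(s-\sigma)x^{s-\sigma}\,ds.\tag{3}$$
The triple pole at $s=\sigma-2\kappa\le\theta-\kappa/2$ has not been crossed.

On the line $s=\theta+it$ we have
$$D(s)=U(t)-\Bigl(\log q+\frac{L'}L(2\theta-s,\bar\chi)\Bigr).$$
The bracket is holomorphic for $\Re s\le\theta$. Move its contribution to $E(v)$ to the line $\Re s=\theta-\kappa/4$. By (1), this contribution is $\ll x^{-5\kappa/4}\log q\ll(\log q)^{-1/4}$.

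For the contribution of $U$, note that $|K(\theta+it-\sigma)|=(1+O(v))\,\omega(t)$. By (2),
$$|E(v)|\le\kappa^{-1}x^{-v}(1+O(v))+O((\log q)^{-c}).$$

Now integrate (3) over $0\le v\le\kappa/2$. At $\sigma=1+\kappa/2$, the weighted series for $\log L(\sigma,\chi)$ differs from the full series by at most
$$\sum_n n^{-1-\kappa/2}(1-V(x/n))\ll x^{-\kappa/4}.$$
At $\sigma=1$, replacing $V(x/p^j)$ by $V(x/p)$ for all $j\ge2$ also costs $O(x^{-\kappa/4})$. Hence
$$\Bigl|\log L(1,\chi)+\sum_pV\Bigl(\frac xp\Bigr)\log\Bigl(1-\frac{\chi(p)}p\Bigr)\Bigr|\le\frac1{\kappa\log x}+O\Bigl(\frac1{\log^2x}\Bigr).\tag{4}$$

### The primes

By the prime number theorem,
$$-\sum_{p\le y}\log(1-1/p)=\log\log y+\gamma_0+O(\log^{-2}y).$$
Average this over $y=xe^{-u}$ with the density above. The range $u>\frac12\log x$ is negligible, and we get
$$-\sum_pV\Bigl(\frac xp\Bigr)\log\Bigl(1-\frac1p\Bigr)=\log\log x+\gamma_0-\frac3{2\kappa\log x}+O\Bigl(\frac1{\log^2x}\Bigr).$$
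The sum $\sum_pV(x/p)\log(1+1/p)$ equals the same expression minus $\log\zeta(2)$.

Since $V\ge0$ and $1-1/p\le|1-\chi(p)/p|\le1+1/p$, inequality (4) shows that both $|L(1,\chi)|$ and $\zeta(2)/|L(1,\chi)|$ are at most
$$e^{\gamma_0}\Bigl(\log x-\frac1{2\kappa}+O\Bigl(\frac1{\log x}\Bigr)\Bigr).$$
As $\kappa\log x=\log\log q+\log(2\kappa)$, this is Theorem 1. ∎

**Remark (optimality among nonnegative weights).** Take $\theta=\frac12$. Let $V\ge0$ have a kernel $K$ that is $O(|w|^{-2})$ at infinity and holomorphic in $\Re w\ge-\frac12$, apart from a pole $K(w)=w^{-1}-b_0+O(w)$. Put $A_0=\frac1{2\pi}\int|K(-\frac12+it)|\,dt$. The method leads to the quantity $\log x-b_0+A_0x^{-1/2}\log q$.

Consider $\frac1{2\pi i}\int K(w)(1+w^{-1})e^{(b_0-3)w}\,dw$. On $\Re w=1$ it is nonnegative, and the residue at $0$ is $-2$. So on $\Re w=-\frac12$, where $|1+w^{-1}|=1$, it is at least $2$. Hence $A_0\ge2e^{(b_0-3)/2}$, and the quantity above is at least $2\log\log q-1$ for every $x$. Our kernel attains this value.

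## 3. A lemma that counts crowded zeros

In this section $L(s)$ is one of the following.

- $L(s)=\zeta(s)$. Put $G(s)=\pi^{-s/2}\Gamma(s/2)$ and $\mathcal L=\frac12\log T$.
- $L(s)=L(s,\psi)$ with $q\le T$. Put $G(s)=(\sqrt q/2\pi)^s\Gamma(s)$ and $\mathcal L=\log(T\sqrt q)$.

Write $s=\frac12+iz$. By the functional equation, $\Xi(z)=G(s)L(s)$ is real for real $z$. Let $T$ be large and $1\le\delta\log T\le4$. Then
$$\frac{\Xi(z+\delta)}{\Xi(z)}=J(z)F(s),\qquad J(z)=\frac{G(s+i\delta)}{G(s)},\qquad F(s)=\frac{L(s+i\delta)}{L(s)}=\sum_n\frac{b(n)}{n^s},$$
where the series converges absolutely for $\Re s>1$.

By Stirling's formula, $J(z)=e^{i\delta\mathcal L}+O(\delta)$ for $|z-3T/2|\le T$. By Cauchy's estimate, $J^{(j)}(z)\ll_jT^{-j}$ within distance $2$ of $[T,2T]$.

Let $N\le T^2$, $1\le\Delta\le\log T$ and $M=Ne^{\Delta+1}$. Let $r(n)$ be supported on $n\le N$, with $|r(n)|\le\tau(n)$. Define
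$$R(z)=\sum_n\frac{r(n)}{n^{1/2+iz}},\qquad\Phi(t)=\Im\Bigl(J(t)\sum_{n\le M}\frac{b(n)}{n^{1/2+it}}\Bigr),\qquad W(z)=\sin^{2m}\Bigl(\frac{\pi z}T\Bigr),$$
$$I=\int_T^{2T}\Phi\,|R|^2W\,dt.$$
Here $m$ is a sufficiently large fixed integer. "Negligible" will mean $O(T^{-10})$. The exponents in bounds written $T^{O(1)}$ do not depend on $m$.

**Lemma 4.** There is a continuous function $\varrho:[T,2T]\to[0,1]$ such that
$$\int_T^{2T}\varrho\,dt\le\frac{2\pi B(T,\delta)}\Delta\qquad\text{and}\qquad I\ge\int_T^{2T}\Phi\,|R|^2W\varrho\,dt-O(1).$$

*Proof.* Let $\mathcal P$ be the space of functions
$$P(z)=\sum_{0\le j\le\Delta T/2\pi}c_je^{2\pi ijz/T},\qquad\|P\|^2=\sum|c_j|^2.$$
Its dimension $n_0$ is at least $\Delta T/2\pi$. Write $f^*(z)=\overline{f(\bar z)}$. For $\|P\|=1$, put
$$\mathcal H(z)=\frac{\Xi(z+\delta)}{\Xi(z)}\,R(z)R^*(z)P(z)P^*(z)W(z).$$
Choose $T_1\in[T,T+1]$ and $T_2\in[2T-1,2T]$ at distance $\gg1/\log T$ from every ordinate. We claim that the residues in the rectangle with corners $T_1\pm i$, $T_2\pm i$ satisfy
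$$\pi\sum\operatorname{Res}\mathcal H=\int_T^{2T}\Phi\,|RP|^2W\,dt+O(T^{-10}).\tag{5}$$

*The vertical sides.* Near the side $\Re z=T_j$, the logarithmic derivative of $GL$ is $\sum_{|\gamma-T_j|\le2}(s-\rho)^{-1}+O(\log T)$. The sum has $O(\log T)$ terms. So on that side
$$\Bigl|\frac{\Xi(z+\delta)}{\Xi(z)}\Bigr|\ll\prod_{|\gamma-T_j|\le2}\Bigl(1+\frac\delta{|s-\rho|}\Bigr)\le T^{O(1)}.$$
Also $RR^*PP^*\ll T^{O(1)}$ and $W\ll T^{-2m}$ there. The vertical sides are therefore negligible.

*The horizontal sides.* Since $\mathcal H^*=\mathcal H$, together they give $2i\,\Im\int_{T_1-i}^{T_2-i}\mathcal H\,dz$. On this segment $\Re s=\frac32$. Extend it to $[T-i,2T-i]$ at negligible cost, and expand $F$ in its Dirichlet series.

Move the terms with $n\le M$ to the real axis. The connecting segments are negligible, so these terms give the integral in (5).

For $n>M$, expand $n^{-iz}RR^*PP^*$ into exponentials. Each frequency is at most $-\log M+\log N+\Delta=-1$. Integrate by parts $2m$ times. The derivatives of $JW$ of order below $2m$ are $O(T^{-2m})$ at the endpoints, and the derivative of order $2m$ is $O(T^{-2m})$ throughout. Since $\sum|b(n)|n^{-3/2}\ll1$, these terms are negligible. This proves (5).

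*Positivity.* A zero that is not crowded is simple and lies on the critical line, and $\Xi$ has no zero in $(\gamma,\gamma+\delta]$. Hence $\Xi(\gamma+\delta)/\Xi'(\gamma)>0$, and the residue of $\mathcal H$ there is nonnegative.

Let $\mathcal P_0\subset\mathcal P$ consist of the functions that vanish, to the full multiplicity, at every crowded zero of $\Xi$ in the rectangle. Its codimension $n_1$ is at most $B(T,\delta)$. For a unit vector $P\in\mathcal P_0$, the left side of (5) is nonnegative.

Choose an orthonormal basis $P_1,\dots,P_{n_0}$ of $\mathcal P$ with $P_j\in\mathcal P_0$ for $j>n_1$. For real $t$, the sum $\sum_j|P_j(t)|^2$ does not depend on the basis, so it equals $n_0$. Put
$$\varrho=\frac1{n_0}\sum_{j\le n_1}|P_j|^2.$$
Then $0\le\varrho\le1$ and $\int_T^{2T}\varrho\,dt=Tn_1/n_0$. Summing (5) over $j>n_1$ and dividing by $n_0$ gives $\int_T^{2T}\Phi|R|^2W(1-\varrho)\,dt\ge-O(1)$. ∎

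To evaluate $I$, put
$$k(\xi)=\int_1^2J(Ty)\sin^{2m}(\pi y)e^{i\xi y}\,dy,\qquad w_0=\int_1^2\sin^{2m}(\pi y)\,dy.$$
Then $k(0)=w_0e^{i\delta\mathcal L}+O(\delta)$. Integration by parts gives $k(\xi),k'(\xi)\ll(1+|\xi|)^{-2m}$. Multiplying out, with $*$ denoting Dirichlet convolution, we obtain
$$\frac IT=\Im\sum_{n\le M}\sum_{n'\le N}\frac{(b*r)(n)\,\overline{r(n')}}{\sqrt{nn'}}\,k\Bigl(T\log\frac{n'}n\Bigr)+O(T^{-10}).\tag{6}$$
The omitted terms have $n>M\ge eN$ and are negligible.

## 4. Proof of Theorem 2

Write $L(s,\psi)=\sum\lambda_\psi(n)n^{-s}$ and $1/L(s,\psi)=\sum\mu_\psi(n)n^{-s}$. These coefficients are real. Put $d=2$ if $\psi$ is real, and $d=1$ otherwise.

### A sum over primes

We claim that
$$\sum_p\frac{\lambda_\psi(p)^2\log p}{p^\sigma}=\frac d{\sigma-1}+O(\log q)\qquad(1<\sigma\le2).\tag{7}$$
For $p\nmid q$ we have $\lambda_\psi(p)^2=1+\chi(p)+\lambda_{\psi^2}(p)$. The function $L(s,\psi^2)$ has a pole exactly when $\psi$ is real.

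The theorem of [O1] states that $(1-\beta)\log f\gg1$ for every real zero $\beta$ of a primitive real Dirichlet $L$-function of conductor $f\ge3$. If $\psi^2$ is real, then $L(s,\psi^2)$ factors into Dirichlet $L$-functions of conductors dividing $q$. Together with the classical zero-free regions [IK, Chapter 5], this shows that neither $L(s,\chi)$ nor $L(s,\psi^2)$ vanishes for $|s-1|\le c/\log q$.

For either function, the logarithmic derivative at $\sigma$, with the polar term removed, is $\sum_\rho\Re(\sigma-\rho)^{-1}+O(\log q)$. For $\sigma\ge\sigma_1=1+1/\log q$ this is $O(\log q)$ by the Dirichlet series. For $1<\sigma<\sigma_1$, the zero-free disc gives $\Re(\sigma-\rho)^{-1}\ll\Re(\sigma_1-\rho)^{-1}$, so the same bound holds. This proves (7).

### The resonator

Put $a=(1-\alpha)\pi$, $\delta=a/\log2T$ and $N=T^\vartheta$, where $0<\vartheta<1$ is fixed. Let $\eta>0$ be small and suppose $T^\eta\ge q$. Call $n$ *rough* if it has no prime factor $\le T^\eta$.

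Take $r(n)=\mu_\psi(n)n^{-i\delta}$ for rough $n\le N$, and $r(n)=0$ otherwise. Since $F(s)/L(s+i\delta)=1/L(s)$, we have $(b*r)(n)=\mu_\psi(n)$ for rough $n\le N$.

Let $\nu$ be the measure with mass $\mu_\psi(n)^2/n$ at $u=\log n/\log T$, for every rough $n$. Below, $M$ will be at most a fixed power of $T$ smaller than $T$. So the terms with $n\ne n'$ in (6) are negligible, and
$$\frac IT=w_0\int_{[0,\vartheta]}\bigl(\sin(a(1+u))+O(\eta)\bigr)\,d\nu(u)+O(T^{-10}).\tag{8}$$

With $\sigma=1+v/\log T$, the Laplace transform of $\nu$ is
$$\widehat\nu(v)=\prod_{p>T^\eta}\bigl(1+\lambda_\psi(p)^2p^{-\sigma}+p^{-2\sigma}\bigr).$$
Removing the primes $p\le T^\eta$ from (7) costs $O(\eta\log T)$. Hence $(\log\widehat\nu)'(v)=-d/v+O(\eta)$ for $0<v\le\log T$.

Along any sequence of admissible $(\eta,q,\psi,T)$ with $d$ fixed and $\eta\to0$, we therefore have $\widehat\nu(v)/\widehat\nu(1)\to v^{-d}$. By the continuity theorem for Laplace transforms, $\nu/\widehat\nu(1)$ tends vaguely to $u^{d-1}du$ on $[0,\infty)$. Also $\widehat\nu(1)\ge1$.

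Consequently, suppose that
$$\int_0^\vartheta u^{d-1}\sin(a(1+u))\,du<0.\tag{9}$$
Then, by (8), we can fix $\eta$, $c_1>0$ and $C$ so that $I\le-c_1T$ for all $q$, $\psi$ and $T\ge q^C$.

For $d=1$, the integral in (9) equals $\frac2a\sin\frac{a\vartheta}2\,\sin\bigl(a(1+\frac\vartheta2)\bigr)$. It is negative at $\vartheta=\frac12$ if $0<\alpha<\frac15$, and at $\vartheta=1$ if $0<\alpha<\frac13$.

For $d=2$, the integral multiplied by $a^2$ equals
$$-a\vartheta\cos(a(1+\vartheta))+\sin(a(1+\vartheta))-\sin a.$$
At $(\alpha,\vartheta)=(\frac14,\frac12)$ this is $1.0884\ldots-1.0897\ldots<0$. At $(\alpha,\vartheta)=(\frac25,1)$ it is $1.524\ldots-1.538\ldots<0$. Smaller values of $\alpha$ then follow because $B(T,\delta)$ increases with $\delta$.

In each case, (9) persists when $\vartheta$ is decreased slightly.

### Counting

For the wider range of $\alpha$, take $\vartheta$ just below $1$ and $\Delta=1$. If $B(T,\delta)=0$, Lemma 4 gives $I\ge-O(1)$, a contradiction.

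For the positive proportion, take $\vartheta$ just below $\frac12$ and $\Delta=(\frac12-\vartheta)\log T-1$, so that $M=T^{1/2}$. We have $|b(p)|\le2\delta\log p$ and $|b(n)|\le\tau_4(n)$. Apply the mean value theorem for Dirichlet polynomials [IK, Theorem 9.1] to the squares of our two polynomials:
$$\int_T^{2T}|\Phi|^4\,dt\ll T\prod_{p\le T}\Bigl(1+\frac{16\delta^2\log^2p}p+O(p^{-2})\Bigr)\ll T,$$
$$\int_T^{2T}|R|^4\,dt\ll T\prod_{T^\eta<p\le T}\Bigl(1+\frac{16}p+O(p^{-2})\Bigr)\ll_\eta T.$$
Lemma 4 and Hölder's inequality now give
$$T\ll\|\Phi\|_4\,\|R\|_4^2\,\|\varrho\|_4\ll T^{3/4}\bigl(B(T,\delta)/\Delta\bigr)^{1/4}.$$
Thus $B(T,\delta)\gg T\log T$. ∎

## 5. Proof of Theorem 3

### The arithmetic input

We use the following case of [TT, Theorem 3.1(ii)].

> There is $c_0\in(0,1)$ such that, for large $X$ and $1\le l\le(\log X)^{c_0}$,
> $$\sum_{x<n\le2x}\mu(n)\mu(n+l)\ll x(\log X)^{-c_0}$$
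> for all $x\in[\sqrt X,X]$ outside a set of $dx/x$-measure $O((\log X)^{1-c_0})$. The implied constants are absolute.

The theorem requires $\mu$ to be non-pretentious. This is the standard bound that the squared pretentious distance from $\mu$ to the relevant twisted characters is at least $(\frac13-o(1))\log\log X$; see [MRT, §1].

Put
$$H=(\log X)^{c_0/4},\qquad\mathcal E(x)=\frac1x\sum_{1\le l\le H^2}\Bigl|\sum_{n\le x}\mu(n)\mu(n+l)\Bigr|.$$
Split the inner sum into the ranges $(x/2^j,x/2^{j-1}]$ with $2^j\le X^{1/6}$. Bound the remaining terms and the exceptional scales trivially. This gives
$$\int_{X^{2/3}}^X\mathcal E(x)\frac{dx}x\ll H^2(\log X)^{1-c_0}.$$
By Fubini's theorem and Markov's inequality,
$$\mathcal E(T)+\mathcal E(TH)+\int_T^{TH}\mathcal E(x)\frac{dx}x\le1\tag{10}$$
for all $T\in[X^{2/3},X^{5/6}]$ outside a set of $dT/T$-measure $O((\log X)^{1-c_0/3})$.

Take $X=\exp((5/4)^j)$ for $j=1,2,\dots$. The resulting intervals cover all large $T$, and the union of the exceptional sets has logarithmic density zero.

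Fix a large $T$ satisfying (10). In Section 3 take $L=\zeta$ and
$$N=TH,\qquad\Delta=1,\qquad\delta=\frac\pi{\log T+\frac14\log H},\qquad r(n)=\mu(n)n^{-i\delta}\quad(n\le N).$$
Then $(b*r)(n)=\mu(n)$ for $n\le N$. We estimate (6) in three parts.

### Terms with $n>N$

Here $n\le e^2N$ and $|(b*r)(n)|\le\tau_3(n)$. The pairs with $n-n'>T^{1/10}$ are negligible, by the decay of $k$. There are $O(T^{1/5})$ other pairs, and each contributes $O(T^{-1+\varepsilon})$. The total is $o(1)$.

### Off-diagonal terms with $n,n'\le N$

The unordered pair $\{n,n+l\}$ contributes the imaginary part of $\mu(n)\mu(n+l)g_l(n)$, where
$$g_l(x)=\frac{(x+l)^{i\delta}k(\xi)+x^{i\delta}k(-\xi)}{\sqrt{x(x+l)}},\qquad\xi=T\log\Bigl(1+\frac lx\Bigr)\ge\frac{Tl}{x+l}.$$
From $k(\xi)\ll|\xi|^{-3}$ we get
$$\sum_{n\le Y-l}|g_l(n)|\ll\Bigl(\frac Y{Tl}\Bigr)^3.$$
Taking $Y=N$ shows that the shifts $l>H^2$ contribute $O(1)$. Taking $Y=2T$ shows that the terms with $l\le H^2$ and $n\le T$ contribute $O(1)$.

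There remain the terms with $l\le H^2$ and $T<n\le N-l$. Extending this range to $n\le N$ costs $o(1)$ in total. Since $|d\xi/dx|\le\xi/x$ and $\xi k'(\pm\xi)\ll1$, we have $g_l(x)\ll x^{-1}$ and $g_l'(x)\ll x^{-2}$. By partial summation, these terms are bounded by a constant times the left side of (10).

The off-diagonal terms therefore total $O(1)$.

### Diagonal terms

We have
$$\sum_{n\le N}\mu(n)^2n^{i\delta-1}=\frac6{\pi^2}\,\frac{N^{i\delta}-1}{i\delta}+O(1).$$
Since $k(0)=w_0e^{i\delta\mathcal L}+O(\delta)$, the diagonal contributes
$$\frac{6w_0}{\pi^2}\cdot\frac{\cos(\delta\mathcal L)-\cos(\delta\mathcal L+\delta\log N)}\delta+O(1).$$
Put $\phi=\frac18\delta\log H$. Then $\delta\mathcal L=\frac\pi2-\phi$ and $\delta\mathcal L+\delta\log N=\frac{3\pi}2+5\phi$. The numerator is $\sin\phi-\sin5\phi=-4\phi+O(\phi^3)$.

### Conclusion

Adding the three parts,
$$\frac IT=-\frac{3w_0}{\pi^2}\log H+O(1).$$
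So $I\le-T$ when $T$ is large, and Lemma 4 gives
$$T\ll B(T,\delta)\max_{T\le t\le2T}|\Phi(t)|\,|R(t)|^2.$$
In particular $B(T,\delta)\ge1$. Since $\frac14\log H\ge\frac{c_0}{16}\log\log T$, this is the first assertion, with $c=c_0/16$.

Under RH, both $\zeta(s)$ and $1/\zeta(s)$ are $O(T^\varepsilon)$ for $\Re s\ge\frac12+\varepsilon$ and $T/2\le\Im s\le3T$. Apply Perron's formula, truncated at height $T/2$, to $F(s)$ and to $1/\zeta(s+i\delta)$. As $M\ll T\log T$, it gives $\Phi(t),R(t)\ll_\varepsilon T^\varepsilon$ on $[T,2T]$. Hence $B(T,\delta)\gg_\varepsilon T^{1-\varepsilon}$. ∎
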